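\documentclass[12pt, a4paper, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb, geometry, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\J}{\mathrm{J}}
\renewcommand{\j}{\mathrm{j}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[A short proof of jet transversality for regular maps]{A short proof of the jet transversality theorem \\ for regular maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14R20, 32Q56, 58A20}
\keywords{jet transversality, regular map, algebraic spray, Noetherian induction}

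\begin{abstract}
We give a short and self-contained proof of Kusakabe's jet transversality theorem for regular maps from affine manifolds.
Multiplying the parameter of a spray by a homogeneous polynomial, we obtain a deformation which at every point either is submersive or leaves the jet of the given map unchanged.
A generic deformation of this kind destroys transversality nowhere, and so the theorem follows by Noetherian induction.
The argument also bypasses a general position step of the original proof which can fail when the source has larger dimension than the target.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Thom \cite{Thom}, the jet extension of a generic smooth map is transverse to a given submanifold of the jet space.
For holomorphic maps from Stein manifolds, Kaliman and Zaidenberg \cite{KZ96} obtained an analogue in which the source is allowed to shrink, and Forstneri\v{c} \cite{For06} obtained a global one for Oka targets.
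Forstneri\v{c} also treated regular maps from affine manifolds.
He proved transversality on compact sets for algebraically subelliptic targets, and global transversality for targets with an algebraic spray which is a submersion on every fiber \cite[Theorem 4.3 and Proposition 4.10]{For06}.
Kusakabe \cite{Kus} extended the global statement to the following class of targets, which contains all locally flexible manifolds \cite[Proposition 3.3]{Kus}.
We write $\Sing(s)$ for the set where the differential of a map $s$ is not surjective.

\begin{definition}
\label{definition:K}
An algebraic manifold $Y$ satisfies \emph{condition} (K) if it is covered by Zariski open sets $U$ admitting regular maps $s:U\times\C^{N}\to Y$ with the following properties: $\dim\Sing(s)<N$, and for all $y\in U$ the map $s(y,\cdot)$ sends $0$ to $y$ and is a submersion at $0$.
\end{definition}

The inequality says that $\Sing(s)$ has codimension greater than $\dim Y$.

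Let $\J^{k}=\J^{k}(X,Y)$ be the manifold of $k$-jets of holomorphic maps $X\to Y$, and let $A\subset X$ and $B\subset\J^{k}$ be complex submanifolds.
For every map $f$, the restricted jet extension $\j^{k}f|_{A}$ takes its values in the submanifold $\J^{k}|_{A}$ of jets with source in $A$.
It is \emph{transverse} to $B$ at $x\in A$ if the point $b=\j^{k}f(x)$ lies outside $B$ or
\begin{equation}
\label{equation:transverse}
\der(\j^{k}f)_{x}(\T_{x}A)+\T_{b}B\supset\T_{b}(\J^{k}|_{A}).
\end{equation}
Whenever some map can make the left side equal to $\T_{b}\J^{k}$, condition \eqref{equation:transverse} is equivalent to that equality.
This is so, for instance, if $A$ is open or $B\to X$ is a submersion.
Remark \ref{remark:convention} explains why \eqref{equation:transverse} is needed for arbitrary $A$ and $B$, and why it loses nothing.

Our purpose is to give a simpler proof of the following theorem.

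\begin{theorem}[{cf.\ \cite[Theorem 1.2]{Kus}}]
\label{theorem:main}
Let $f_{0}:X\to Y$ be a regular map from an affine manifold to an algebraic manifold satisfying \textup{(K)}.
Fix a closed algebraic subvariety $X_{0}\subset X$, integers $0\leq k_{l}\leq k$, and complex submanifolds $A_{l}\subset X$ and $B_{l}\subset\J^{k_{l}}(X,Y)$ $(l\in\N)$, which need be neither closed nor algebraic.
Then every neighborhood of $f_{0}$ in the compact-open topology contains a regular map $f:X\to Y$ such that
\begin{enumerate}
\item $\j^{k+1}f=\j^{k+1}f_{0}$ at all points of $X_{0}$, and
\item $\j^{k_{l}}f|_{A_{l}}$ is transverse to $B_{l}$ at all points of $A_{l}\setminus X_{0}$, for all $l$.
\end{enumerate}
In particular, if $\j^{k_{l}}f_{0}|_{A_{l}}$ is transverse to $B_{l}$ on $A_{l}\cap X_{0}$, then $\j^{k_{l}}f|_{A_{l}}$ is transverse to $B_{l}$ on the whole of $A_{l}$.
\end{theorem}

The last assertion follows from (1) and (2), because transversality at a point depends only on the $(k+1)$-jet there.

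The only earlier proof known to us is that of \cite{Kus}.
It aims at a single deformation of $f_{0}$ which, for generic parameters, is submersive over all of $X\setminus X_{0}$.
For this, the local sprays are extended to vector bundles on $Y$ and assembled into composed and iterated spray bundles.
Two kinds of singular loci of these bundles are estimated, and the pullback to $X$ is then dominated by a trivial bundle by means of Serre's Theorem A.

We ask less of a deformation: it may fail to be submersive on a hypersurface, provided that it does not change the jets there.
Such deformations come from the substitution
\[
s(y,t)\ \longmapsto\ s\bigl(y,q(y,t)^{r}\,t\bigr),
\]
where $q$ is homogeneous in $t$ and vanishes wherever $s(y,\cdot)$ is not a submersion.
A generic deformation of this kind creates transversality on a Zariski open set and preserves it elsewhere.
Hence it suffices to deal with one point of $X$ at a time, and no vector bundles or global sprays on $Y$ are needed.
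Nor do we need the graph of a generic polynomial map to avoid the singularities of a spray, a step of \cite{Kus} which can fail when $\dim X>\dim Y$ (Remark \ref{remark:avoid}).
Besides elementary dimension theory, we use only the Nullstellensatz and the theorems of Chevalley and Sard.

Several ingredients are borrowed.
Lemma \ref{lemma:cutoff} is a form of Gromov's localization lemma \cite[3.5.B]{Gro} (see also \cite[Appendix B]{KZ23} and \cite[Lemma 3.2]{Ban}).
Lemma \ref{lemma:codim} is a fiberwise variant of \cite[Corollary 2.8]{Kus}, and it uses the same idea of shrinking singular loci by composition; for groups of automorphisms, compare \cite[\S1]{AFKKZ}.
The application of Sard's theorem to polynomial perturbations follows Abraham \cite{Abr} and Forstneri\v{c} \cite[\S4]{For06}.
What we add is the homogeneous substitution and the Noetherian induction which it makes possible.
The substitution may be viewed as a radial counterpart of the shears used by Gromov \cite{Gro} and Winkelmann \cite{Win} on complements of subvarieties of codimension two.

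The deformations are constructed in Section \ref{section:sprays}, and Theorem \ref{theorem:main} is deduced in Section \ref{section:proof}.

\section{Rescaling of algebraic sprays}
\label{section:sprays}

In Theorem \ref{theorem:main} the components of $X$ can be treated separately, and there is nothing to prove if the target is a point.
From now on, $X$ is therefore a connected affine manifold, and $Y$ is a connected algebraic manifold of dimension $m\geq1$ satisfying (K).
The ring of regular functions is denoted by $\cO$.
The fiber of a set $Z\subset X\times\C^{N}$ over $x$ is denoted by $Z_{x}\subset\C^{N}$.
The empty set has dimension $-\infty$.

\begin{definition}
A \emph{spray} over a regular map $f:X\to Y$ is a regular map $F:X\times\C^{N}\to Y$ with $F(\cdot,0)=f$.
A spray \emph{on} a Zariski open set $U\subset Y$ is a spray over the inclusion $U\hookrightarrow Y$.
\begin{enumerate}
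\item $F$ is \emph{submersive} at $(x,t)$ if $F(x,\cdot)$ is a submersion at $t$.
We write $S(F)$ for the Zariski closed set where this fails.
\item $F$ is \emph{$k$-stationary} at a point if it has the same $k$-jet there as the map $(x,t)\mapsto f(x)$.
\end{enumerate}
\end{definition}

We first pull back a local spray by an arbitrary regular map.

\begin{lemma}
\label{lemma:cutoff}
Let $s:U\times\C^{N}\to Y$ be a spray on $U$, $f:X\to Y$ a regular map, $X_{0}\subset X$ a Zariski closed set, $x_{0}\in f^{-1}(U)\setminus X_{0}$ and $k\geq0$.
Then there is $h\in\cO(X)$, vanishing on $X_{0}\cup f^{-1}(Y\setminus U)$ but not at $x_{0}$, such that
\[
F(x,t)=
\begin{cases}
s(f(x),h(x)t)&\text{if }h(x)\neq0,\\
f(x)&\text{if }h(x)=0
\end{cases}
\]
is a spray over $f$ which is $k$-stationary wherever $h(x)=0$.
\end{lemma}

\begin{proof}
Choose $g\in\cO(X)$ vanishing on $X_{0}\cup f^{-1}(Y\setminus U)$ but not at $x_{0}$.
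We show that, for $h=g^{r}$ and all large $r$, the map $F$ is regular and $k$-stationary along $\{g=0\}$.
This can be checked on a finite affine cover of $X$.
So we may assume that $f(X)$ lies in an affine open set $V\subset Y$, which we embed as a closed subvariety of some $\C^{d}$.

Put $G(x,t)=s(f(x),t)$ on the affine variety $\{g\neq0\}\times\C^{N}$.
The closed subsets $G^{-1}(Y\setminus V)$ and $\{t=0\}$ are disjoint, so some regular function $b$ equals $0$ on the first and $1$ on the second.
After replacing $b$ by a power, we have
\[
G=f+a/b\quad\text{on }\{b\neq0\},
\]
where $b-1$ and the $d$ components of $a$ are polynomials in $t$ over $\cO(X)[1/g]$ without constant term.
For large $r$, both $\alpha=a(x,g^{r}t)$ and $\beta=b(x,g^{r}t)-1$ are thus regular on $X\times\C^{N}$ and divisible by $g^{k+1}$.
We have $F=f+\alpha/(1+\beta)$ on the Zariski neighborhood $\{\beta\neq-1\}$ of $\{g=0\}$, which proves both claims.
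\end{proof}

Condition (K) enters only through the next lemma.

\begin{lemma}
\label{lemma:codim}
On every nonempty affine open set $U\subset Y$ there is a spray $s:U\times\C^{N}\to Y$ such that $S(s)_{y}$ has codimension greater than $m$ in $\C^{N}$ for all $y\in U$.
\end{lemma}

\begin{proof}
Consider pairs consisting of a spray $s:U\times\C^{N}\to Y$ on $U$ and a Zariski closed set $Z\subset U\times\C^{N}$ such that
\begin{equation}
\label{equation:pair}
\codim\,(S(s)\setminus Z)_{y}>m\quad\text{for all }y\in U.
\end{equation}
The inclusion, with $N=0$ and $Z=U$, gives such a pair.
It suffices to find one with $\codim Z>2m$, since then $\dim Z_{y}\leq\dim Z<N-m$.

Given a pair with $Z\neq\emptyset$, take a point $z_{0}$ on a component of $Z$ of largest dimension, and a spray $s':U'\times\C^{M}\to Y$ as in (K) with $s(z_{0})\in U'$.
Lemma \ref{lemma:cutoff}, applied to the spray $s'$ and the map $s$ with $k=1$, gives a function $h$ with $h(z_{0})\neq0$ and a regular extension of
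\[
\tilde s(y,t,u)=s'\bigl(s(y,t),h(y,t)u\bigr)
\]
to $U\times\C^{N+M}$.
Regard $\tilde s$ as a spray on $U$ and put $\widetilde Z=S(\tilde s)\cap(Z\times\C^{M})$.

To verify \eqref{equation:pair} for $(\tilde s,\widetilde Z)$, fix $y$ and consider the points $(t,u)\in(S(\tilde s)\setminus\widetilde Z)_{y}$.
Those with $t\in S(s)_{y}$ form a set of codimension greater than $m$, by \eqref{equation:pair}.
At the others $s(y,\cdot)$ is a submersion.
There $h(y,t)\neq0$, because $\partial_{t}\tilde s=\partial_{t}s$ where $h=0$.
So these points lie in the open set where
\[
\psi(t,u)=\bigl(s(y,t),h(y,t)u\bigr)
\]
is a submersion into $U'\times\C^{M}$ and $\tilde s(y,\cdot)=s'\circ\psi$.
They therefore belong to the preimage of $\Sing(s')$ under a submersion, which has codimension greater than $m$ by (K).

Finally, $(z_{0},0)\notin\widetilde Z$, since $\tilde s(z_{0},\cdot)$ is a submersion at $u=0$.
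Thus $\widetilde Z$ is a closed subset of $Z\times\C^{M}$ which fails to contain one of its components of largest dimension.
Passing from $Z$ to $\widetilde Z$ either raises the codimension, or keeps it and lowers the number of components of largest dimension.
After finitely many steps we reach $\codim Z>2m$.
\end{proof}

The following proposition is the key to our proof.

\begin{proposition}
\label{proposition:key}
Let $f:X\to Y$ be a regular map, $X_{0}\subset X$ a Zariski closed set, $x_{0}\in X\setminus X_{0}$ and $k\geq0$.
Then there are a spray $F:X\times\C^{N}\to Y$ over $f$ and a Zariski open set $\Omega\subset(X\setminus X_{0})\times\C^{N}$ with $\Omega_{x_{0}}\neq\emptyset$ such that $F$ is submersive on $\Omega$ and $k$-stationary outside $\Omega$.
\end{proposition}

\begin{proof}
Take a spray $s$ as in Lemma \ref{lemma:codim} on an affine neighborhood $U$ of $y_{0}=f(x_{0})$.
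The cone
\[
C=\{(y,\lambda t):(y,t)\in S(s),\ \lambda\in\C^{*}\}
\]
is constructible by Chevalley's theorem, and its fibers have dimension at most $N-m$.
Hence $\dim C\leq N$, and the Zariski closure satisfies $\dim(\overline C\setminus C)<N$.
Since also $\dim C_{y_{0}}<N$, the set $\overline C$ does not contain $\{y_{0}\}\times\C^{N}$.
Its ideal in $\cO(U)[t]$ is homogeneous, so there is $q\in\cO(U)[t]$, homogeneous in $t$, with $q|_{C}=0$ and $q(y_{0},\cdot)\not\equiv0$.
Put
\[
\rho=q^{k+1},\qquad\sigma(y,t)=s\bigl(y,\rho(y,t)\,t\bigr).
\]

Where $q=0$, the $k$-jet of $\rho$ vanishes, so the spray $\sigma$ is $k$-stationary.
Where $q\neq0$, we have $(y,t)\notin C$ and hence $(y,\rho t)\notin S(s)$.
Moreover, by Euler's identity the Jacobian determinant of $t\mapsto\rho t$ at such a point is
\[
\rho^{N-1}\Bigl(\rho+\sum_{i}t_{i}\frac{\partial\rho}{\partial t_{i}}\Bigr)=(1+\deg_{t}\rho)\,\rho^{N}\neq0.
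\]
Thus $\sigma$ is submersive where $q\neq0$.

Now apply Lemma \ref{lemma:cutoff} to $\sigma$, $f$, $X_{0}$, $x_{0}$ and $k$.
The resulting spray $F$, which equals $\sigma(f(x),h(x)t)$ where $h(x)\neq0$, has the required properties with
\[
\Omega=\{(x,t):h(x)\neq0,\ q(f(x),h(x)t)\neq0\}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{theorem:main}}
\label{section:proof}

Call a regular map $f:X\to Y$ \emph{good at} $x$ if $\j^{k_{l}}f|_{A_{l}}$ is transverse to $B_{l}$ at $x$ for every $l$ with $x\in A_{l}$.
This depends only on $\j^{k+1}f(x)$.

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Fix an open neighborhood $\mathcal U$ of $f_{0}$.
Consider the pairs $(f,Z)$ in which $f\in\mathcal U$ is a regular map satisfying (1), $Z\supset X_{0}$ is a Zariski closed subset of $X$, and $f$ is good outside $Z$.
One such pair is $(f_{0},X)$.
Since $X$ is Noetherian, there is a pair $(f,Z)$ with minimal $Z$.
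We must show that $Z=X_{0}$.

Suppose that $x_{0}\in Z\setminus X_{0}$, and take $F$ and $\Omega$ from Proposition \ref{proposition:key} with $k+1$ in place of $k$.
Embed $X$ in $\C^{n}$, let $W$ be the space of polynomial maps $P:\C^{n}\to\C^{N}$ of degree at most $k$, and put
\[
f_{P}(x)=F(x,P(x)),\qquad X_{P}=\{x\in X:(x,P(x))\in\Omega\}.
\]
The set $X_{P}$ is Zariski open and disjoint from $X_{0}$.
Outside $X_{P}$ we have $\j^{k+1}f_{P}=\j^{k+1}f$ by stationarity.
Hence $f_{P}$ satisfies (1) and is good outside $Z\cup X_{P}$.

We claim that $f_{P}$ is also good on $X_{P}$ for almost every $P$.
For fixed $x$, the map $P\mapsto\j^{k_{l}}(P|_{X})(x)$ is a linear surjection from $W$ onto the $k_{l}$-jets at $x$ of maps $X\to\C^{N}$.
Near a point of $\Omega$, a holomorphic change of the coordinates $t$, depending holomorphically on $x$, turns $F$ into a linear projection in a chart of $Y$.
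So $F$ induces a submersion on jets there.
It follows that
\[
\Phi_{l}:\{(x,P)\in A_{l}\times W:x\in X_{P}\}\to\J^{k_{l}}|_{A_{l}},\qquad\Phi_{l}(x,P)=\j^{k_{l}}f_{P}(x),
\]
is a submersion on each fiber over $A_{l}$, and hence a submersion.
The locally analytic set $B_{l}\cap\J^{k_{l}}|_{A_{l}}$ is a countable union of complex submanifolds $B'$.
By Sard's theorem, almost every $P$ is a regular value of all the countably many projections $\Phi_{l}^{-1}(B')\to W$.
For such $P$, the map $\Phi_{l}(\cdot,P)$ into $\J^{k_{l}}|_{A_{l}}$ is transverse to every $B'$.
Since $B'\subset B_{l}$, this gives \eqref{equation:transverse} and proves the claim.

Almost every $P$ also satisfies $x_{0}\in X_{P}$, because $\Omega_{x_{0}}$ is a nonempty Zariski open set.
Choose $P$ with both properties, so close to $0$ that $f_{P}\in\mathcal U$.
Then $(f_{P},Z\setminus X_{P})$ is one of our pairs, and $Z\setminus X_{P}$ omits $x_{0}$.
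This contradicts the minimality of $Z$.
\end{proof}

We end with two remarks on the relation to \cite{Kus}.
Neither is used in the proof.

\begin{remark}
\label{remark:convention}
Let us speak of \emph{strict} transversality if the left side of \eqref{equation:transverse} is required to be all of $\T_{b}\J^{k}$.
This cannot be achieved for arbitrary $A$ and $B$: for $X=\C$, $A=\{0\}$ and $B=\{0\}\times Y\subset\J^{0}$, no map is strictly transverse.
However, Theorem \ref{theorem:main} implies the strict version of its last assertion for all data $X_{0},A_{l},B_{l}$ for which that version is true.

Indeed, let $D_{l}$ be the locally analytic set of points where $B_{l}$ meets $\J^{k_{l}}|_{A_{l}}$ nontransversally.
Then $\j^{k_{l}}f|_{A_{l}}$ is strictly transverse to $B_{l}$ exactly when it is transverse to $B_{l}$ and misses $D_{l}$.
Write each $D_{l}$ as a countable union of submanifolds, and add these, paired with $A_{l}$, to the list in Theorem \ref{theorem:main}.
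Apply the theorem to a map $f_{0}$ which is strictly transverse along $X_{0}$.
If the resulting map $f$ is not strictly transverse, then some $\j^{k_{l}}f|_{A_{l}}$ meets a submanifold contained in $D_{l}$, and does so transversally within $\J^{k_{l}}|_{A_{l}}$.
This intersection persists for all maps near $f$.
Since $f$ is strictly transverse along $X_{0}$, the strict version is then false for the initial map $f$.
\end{remark}

\begin{remark}
\label{remark:avoid}
In the arXiv version of \cite[\S3]{Kus}, the iterated spray is submersive outside a set of codimension greater than $\dim Y$.
It is inferred that, over $X\setminus X_{0}$, the graph of a generic polynomial map avoids the pullback of this set.
That inference can fail, however many iterations are used.

For example, the spray $s(y,t)=(y+t)(1-t^{2})$ on $Y=\C$ is as in (K), with $\Sing(s)=\{(-1,1),(1,-1)\}$.
Define its iterates by $s_{1}=s$ and $s_{\nu}=s(s_{\nu-1},t_{\nu})$.
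For every $\nu\geq2$, the map $s_{\nu}(0,\cdot)$ is singular on the nonempty subvariety
\[
\{t\in\C^{\nu}:s_{\nu-1}(0,t_{1},\ldots,t_{\nu-1})=-1,\ t_{\nu}=1\}
\]
of codimension two.
For $k\geq1$, the image of a generic polynomial map $\C^{2}\to\C^{\nu}$ of degree at most $k$ meets this subvariety.
So the inference fails for $X=\C^{2}$, $X_{0}=\emptyset$ and $f_{0}=0$.
In our proof the graph of $P$ is free to leave $\Omega$, because the jets do not change at the points where it does.
\end{remark}

\end{document}
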